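# Grazing Muons Set the Logical Error Floor of Planar Quantum Codes

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations of normally incident muons on a distance-3 surface code indicate that phonon downconversion and wider qubit spacing can nearly remove the effect of radiation. We analyze the problem at every code distance and for muons arriving from all directions. For normal incidence we prove exponential suppression, with a tolerable qubit density that grows as the square of the distance up to logarithms. For the full flux the conclusion changes, because a muon can cross a code patch from edge to edge inside the substrate. When such tracks scramble the qubits next to them, no decoder has a logical error rate below essentially half their arrival rate. At low noise and flux we give a decoder that attains this value. For substrate thickness $h$ and patch width $L$, the floor scales as $h^4/L^2$ for a horizontal chip and as $h^2$, independent of distance, for a vertical chip. Even with arbitrarily weak tracks, no local stabilizer code on a flat chip suppresses errors exponentially.

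## I. Introduction

Ionizing radiation produces bursts of quasiparticles (QPs) that shorten the lifetimes of many superconducting qubits at once [1,2]. Backside metal can downconvert the phonons that spread the damage [3], and this transport can be simulated in detail [4]. Baity et al. [5] coupled such simulations to a [[9,1,3]] surface code and introduced a performance gap $\zeta_c$ between irradiated and unirradiated operation. Averaging over muons normal to the chip, they found that thin Cu films and wider qubit spacing bring $\zeta_c$ close to zero. They suggested that the tolerable packing density may rise with code distance and left that dependence open.

Related work has simulated phonon barriers up to distance 11 [6] and developed decoders that adapt to a burst [7,8]. Theory and numerics have also addressed patch-wide bursts [9,10], errors spreading from a point [11], and streaks in time [12]. Radiation studies have shown that a vertical chip receives fewer muons, with longer tracks and larger deposits [13–15]. To our knowledge, the effect of the longest tracks on the scaling of logical errors has not been determined.

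We determine it here with upper and lower bounds whose leading constants agree. The proofs draw on path counting for matching decoders [16,17], graph contraction for lost qubits [18], the strip argument of Bravyi and Terhal [19], and coarse graining for greedy lattice paths [20]. The scale invariance behind the distance-independent floor is familiar from ellipses percolation [21]. All results are analytic.

## II. Radiation Impact Model

Lengths are measured in units of the data-qubit pitch $a$, and times in code cycles. The data qubits of a rotated surface code of odd distance $d$ occupy the integer points of $[0,L]^2$, where $L=d-1$. The substrate is $Q=[-1,L+1]^2\times[0,h]$.

Muons are straight lines that arrive during $[0,N]$ as a Poisson process with intensity

$$d\nu=I(\mathbf u)\,dA_\perp\,d\Omega\,dt,\qquad I(\mathbf u)\le\Phi|u_z|^\beta .\tag{1}$$

Here $\mathbf u$ is the direction up to sign, $z$ is the chip normal, and $\beta\ge0$. The usual $\cos^2$ zenith law, with vertical intensity $I_0$, gives $\beta=2$ for a horizontal chip and $\beta=0$ for a vertical one. The *track* of a muon is the projection of its path through $Q$ onto the qubit plane, placed at its arrival time.

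A muon is *spanning* if it crosses both faces $\{0\}\times[0,L]\times[0,h]$ and $\{L\}\times[0,L]\times[0,h]$. In terms of the two crossing points, spanning muons arrive at the rate

$$R=\int I(\mathbf u)\frac{L^2\,dy\,dz\,dy'\,dz'}{[L^2+(y-y')^2+(z-z')^2]^2}.\tag{2}$$

Each face has area $Lh$ and the faces are $L$ apart, so the size of the patch cancels for an isotropic flux.

As in Refs. [4,5], the QP density at each qubit obeys

$$\dot x_{qp}=-r_{qp}x_{qp}^2-s_{qp}x_{qp}+g(t).\tag{3}$$

The source $g$ is additive over muons, and $1/T_1$ increases linearly with $x_{qp}$.

## III. Surface Code and Error Model

We use the Pauli-twirled amplitude damping channel of Ref. [5] at every circuit location, including idle periods. Call $D=\int dt/T_1$ the *dose* of a time interval. For $T_2=2T_1$ the channel has

$$P_X=P_Y=\tfrac14(1-e^{-D}),\qquad P_Z=\tfrac14(1-e^{-D/2})^2 .$$

It is therefore a composition of independent $X$ and $Y$ flips, each of probability $\frac12(1-e^{-D/2})$. Extra dephasing adds an independent $Z$ flip. We regard the $X$ flip as an unannounced *erasure*: with probability $1-e^{-D/2}$, a fair coin decides whether $X$ is applied.

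The experiment is a $Z$-basis memory of $N$ cycles, with noiseless preparation and a noiseless last round. The decoder predicts from the syndromes whether the logical bit has flipped, and $p_L(N)$ is its failure probability.

With the standard gate ordering, bit-flip faults are the edges of a graph $G$ [16,17]. Its vertices are the $Z$ detectors, together with one terminal on $x=0$ (left) or $x=L$ (right) for each boundary edge. Degrees are at most a constant $\Delta$. Each edge has length at most a constant $r_0$, and both endpoints lie within $r_0$ of the fault. The logical flip is the parity of the flipped edges at left terminals. Given the tracks, edges flip independently with probabilities $q_e$.

We use one hypothesis for upper bounds and another for lower bounds.

**(A) Attenuation.** There are $A,\ell\ge1$ such that

$$q_e\le p+A\sum_\mu e^{-\operatorname{dist}(e,\mu)/\ell},$$

where $p$ is the background error rate and dist is the space-time distance from the fault to the track.

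Dropping the recombination term in Eq. (3) only increases $x_{qp}$. Hence (A) holds whenever the generation rate per unit path length is bounded by a decaying exponential in distance and delay.

**(S) Scrambling.** During the $\tau+1$ complete cycles after a muon arrives, every qubit within one pitch of its track is erased with probability at least $\eta>1/2$ in each waiting interval.

For a data qubit this interval lies between rounds of gates. For a $Z$ ancilla it runs from preparation to readout. The condition $\eta>1/2$ means $D>2\ln2$.

## IV. Results

**Theorem 1 (floor).** *Assume (S). For $N>\tau+2$, every decoder, even one that is told the tracks, has*

$$p_L(N)\ge\tfrac12(1-\delta)\left(1-e^{-R(N-\tau-2)}\right).\tag{4}$$

*Here $\delta=d\min\{e^{-\tau/\xi},[3(1-\eta)]^\tau\}$, and $\xi<\infty$ depends only on $\eta$.*

For example, $\delta\le d\,2^{-\tau}$ when $\eta\ge5/6$. A burst lasting tens of cycles thus makes $\delta$ negligible at any practical distance.

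Below, $C$ and $c$ denote positive constants that may depend on $h,A,\ell,\beta$ and the circuit, but not on $d,N,p$ or $\Phi$.

**Theorem 2 (attainability).** *Assume (A). There are constants $p_0,\Phi_0>0$ with the following properties. Let $p\le p_0$. Let $\Phi\le\Phi_0$ if $\beta>0$, and $\Phi\ln^5d\le\Phi_0$ if $\beta=0$.*

*(a) A matching decoder that is told the tracks achieves*

$$\frac{p_L(N)}N\le\frac R2+C\Phi d^{-\beta}\left(d^{-1/2}+\Phi d^{-\beta/2}\ln^9d\right)+Ce^{-c\sqrt d}.\tag{5}$$

*(b) If $\beta>1$, unit-weight matching on $G$, with no knowledge of the radiation, achieves $p_L(N)/N\le Cd^{-\beta}(\ln d)^{12+6\beta}$.*

*(c) If $I$ vanishes for $|u_z|<u_0$, the first decoder achieves $p_L(N)/N\le Ce^{-cd}$, with constants (including $\Phi_0$) that also depend on $u_0>0$.*

For the $\cos^2$ law, $R$ is of order $\Phi d^{-\beta}$. Thus, for $\tau\ll N\ll1/R$, the optimal logical error per cycle is $R/2$ up to the stated corrections. For a horizontal chip with $\eta=1$, the relative corrections in Eq. (5) vanish as $d\to\infty$ at fixed flux. Part (b) shows that ordinary matching has the same exponent. Part (c) shows that grazing muons alone are responsible for the loss of exponential suppression.

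We now turn to the metric of Ref. [5]. Let one muon arrive in the first cycle. Then $\zeta_c$ is the increase in $p_L(n)$ that it causes, averaged over $1\le n\le N$. Let $R_{\rm tot}$ be the rate of all muons that hit $Q$.

**Corollary (performance gap).** *Assume (A) and $p\le p_0$, let $N$ be at most polynomial in $d$, and use the decoder of Theorem 2(a).*

*(i) For normal incidence and $d\ge C\ell\ln(2A\ell)$, we have $\zeta_c\le CN^2d^4e^{-cd}$. These constants do not depend on $A$ or $\ell$.*

*(ii) Assume also (S) and $R\ge c\Phi d^{-\beta}$. For a muon drawn from Eq. (1),*

$$\zeta_c=\frac{R}{2R_{\rm tot}}\left[1+O\!\left(\delta+\frac\tau N+d^{-1/2}\right)\right].$$

*The lower bound holds for every decoder whose unirradiated error is exponentially small.*

Part (i) answers the packing question of Ref. [5] for normal incidence. With a physical attenuation length $\lambda$ and dense packing, $\ell=\lambda/a$, so a pitch of order $\lambda\ln d/d$ suffices. Conversely, if a strike scrambles a disc of physical radius $w\ge2da$, the proof of Theorem 1 gives $\zeta_c\ge\frac12-O(\delta+\tau/N)$. The largest tolerable density therefore grows as $d^2$, up to a factor $\ln^2d$.

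Table I evaluates these formulas.

| Mounting | $R$ | $\zeta_c$ | $R/2$ per cycle |
|---|---|---|---|
| Horizontal | $\frac{3\pi+2}{96}I_0h^4/L^2$ | $\frac{3\pi+2}{96\pi}(h/L)^4$ | $2.7\times10^{-16}$ |
| Vertical, $x$ axis up | $\frac{3\pi+2}{16}I_0h^2$ | $\frac{3\pi+2}{8\pi}(h/L)^2$ | $6.9\times10^{-12}$ |
| Vertical, $y$ axis up | $\frac{\pi-2}{16}I_0h^2$ | $\frac{\pi-2}{8\pi}(h/L)^2$ | $6.9\times10^{-13}$ |

*Table I. Leading terms at large $L$ for the $\cos^2$ law. The last column uses $I_0=70\ \mathrm{m^{-2}s^{-1}sr^{-1}}$ [22], the values $h=0.525$ mm and 1 μs per cycle from Ref. [5], and $L=34$ mm.*

Strong mitigation may invalidate (S), and one could also change the code. Neither step restores exponential suppression.

**Theorem 3 (any local code, any dose).** *Consider a stabilizer code that encodes at least one qubit in $n$ data qubits. Let the qubits lie in a square of side $1\le L\le n$ on a flat substrate, and let the generators have diameter less than $b$. Assume:*

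1. *The generators are measured by Clifford circuits, with a pause of fixed duration in each cycle between rounds.*
2. *$I(\mathbf u)\ge\Phi_-|u_z|^\beta$ near the $x$ axis, for some $\Phi_->0$.*
3. *Each muon contributes at least $g_0>0$ to $g$ in Eq. (3), at every qubit within $w>0$ of its track, during the next two complete cycles.*

*Then, for large $n$ and $L$, every decoder misidentifies the logical Pauli error with probability at least*

$$\tfrac14\left(1-e^{-\gamma(N-3)}\right),\qquad\gamma=e^{-C\ln^3n}.$$

*Here $C$ depends on the fixed physical parameters and on $b$, but not otherwise on the code.*

## V. Discussion

Downconversion and phonon barriers reduce $A$ and $\ell$, but $R$ depends on neither. As long as (S) holds, they cannot lower the floor. Under the $\cos^2$ law, vertical mounting halves the number of strikes but raises the floor by a factor of up to $6(L/h)^2$. For the second row of Table I, a spanning muon arrives about once every 20 hours, whatever the distance or spacing. The effective remedies are horizontal mounting, a thinner substrate and a lower flux. A real flux does not vanish at the horizon, and a residual intensity $I_{\rm hor}$ adds the distance-independent term $\frac\pi4I_{\rm hor}h^2$ to $R$ for a horizontal chip.

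Direct sampling is unlikely to reveal this floor. For the horizontal chip of Table I, about four strikes in $10^9$ are spanning, and zenith-angle cuts such as that in Ref. [23] remove them altogether. Equation (2) supplies the weights for sampling them directly.

Hypothesis (S) is on the scale of existing simulations. The gate times of Ref. [5] leave a waiting interval of about 0.78 μs, so $\eta>1/2$ requires $T_1<0.56$ μs. The effective temperature of about 250 mK quoted there corresponds to $T_1\approx0.2$ μs. Whether a particular mitigated device satisfies (S) for grazing tracks requires a transport calculation, which we have not done.

The results have further limits:

- The model neglects multiple scattering and unbounded fluctuations in energy loss.
- The thresholds in Theorem 2 are not optimized, and we do not claim that present hardware meets them. Theorem 1 needs no such condition.
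- When (S) fails, or $d$ is so large that $\delta\ge1$, Theorem 3 still applies, but we have no matching upper bound.
- Curved substrates and outer codes across separate chips [24] fall outside Theorem 3.

## VI. Conclusion

We have extended the radiation analysis of the surface code from a single distance to all distances. Normally incident muons permit exponential suppression at a qubit density that grows nearly as $d^2$. With the full angular distribution and scrambling tracks, the optimal logical error rate is instead half the rate of muons that span the patch. Substrate thickness and orientation should therefore be optimized together with spacing and downconversion.

## Appendix A: Track Statistics

**Table I.** Put $\sigma=(y-y')/L$ in Eq. (2) and drop relative terms of order $h^2/L^2$. The three mountings have $I/I_0=u_z^2$, $u_x^2$ and $u_y^2$. The rates follow from

$$\int_{-1}^1\frac{(1-|\sigma|)\,d\sigma}{(1+\sigma^2)^3}=\frac{3\pi+2}{16},\qquad\int_{-1}^1\frac{(1-|\sigma|)\,d\sigma}{(1+\sigma^2)^2}=\frac\pi4,\qquad\iint(z-z')^2dz\,dz'=\frac{h^4}6 .$$

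To leading order, $R_{\rm tot}$ is $\frac\pi2I_0L^2$ for a horizontal chip and $\frac\pi4I_0L^2$ for a vertical one.

**Long tracks.** A track of length $l$ has *class* $j\ge0$ if $2^j\le1+l<2^{j+1}$. Since it rises by at most $h$, it has $|u_z|\le C2^{-j}$. Such directions carry intensity at most $C\Phi2^{-j(1+\beta)}$ per unit azimuth.

A track that passes within planar distance $b$ of a point comes from a line that meets a cylinder of radius $b$ and height $h$. The cross section of this cylinder is at most $2bh+\pi b^2|u_z|$. The rate of such class-$j$ tracks is therefore at most

$$C\Phi\,2^{-j(1+\beta)}\,b\,(1+b2^{-j}).\tag{A1}$$

For $b\ge1$, requiring passage within $b$ of a second point at distance $r$ restricts the azimuth to a set of measure at most $Cb/(1+r)$. The bound gains this factor.

**Nearly spanning tracks.** Set $s=\sqrt d$. Call a track *nearly spanning* if it meets both $x\le2s$ and $x\ge L-2s$. For large $d$, its line has $|dy/dx|\le2$ and $|dz/dx|\le2h/L$. It therefore crosses the planes $x=0$ and $x=L$ with

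$$y,y'\in[-1-4s,\,L+1+4s],\qquad z,z'\in[-4hs/L,\,h+4hs/L].$$

This enlarges the domain of Eq. (2) by a volume at most $CsL$, on which the integrand is at most $C\Phi L^{-2-\beta}$. The rate of nearly spanning tracks thus satisfies

$$R'\le R+C\Phi d^{-\beta-1/2}.\tag{A2}$$

## Appendix B: Proof of Theorem 1

The $Z$ checks lie in the columns $x=i+\frac12$, $0\le i\le d-2$. Within a column they sit at half-integer heights spaced by two, and adjacent columns are offset by one.

A spanning track is a line $y(x)\in[0,L]$ whose slope has magnitude at most one. In each column, choose the check whose height $y_i$ satisfies $y_i-y(i+\frac12)\in(-1,1]$. Consecutive heights differ by an odd integer of magnitude less than three, so consecutive checks share a data qubit. At each end, add the boundary data qubit of the last check that is nearer to the track. This gives a left-right path of $d$ data qubits and $d-1$ checks, all within one pitch of the track.

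Over the cycles in (S), the faults on these qubits form a $d\times\tau$ square grid in $G$. Data flips are its spatial edges, and measurement flips are its temporal edges. Given the tracks, its edges are erased independently, each with probability at least $\eta$.

If the erased edges contain no left-right path, planar duality gives a self-avoiding dual path that crosses all $\tau$ layers through unerased edges. This path starts at one of $d$ positions. Counting its first $\tau$ steps bounds its probability by $d[3(1-\eta)]^\tau$. Also, for bond percolation on $\mathbb Z^2$ with parameter below $1/2$, the probability of reaching distance $\tau$ is at most $e^{-\tau/\xi}$ [25]. An erased left-right path therefore exists with probability at least $1-\delta$.

Condition on the tracks and on an erasure pattern that contains such a path. Toggling the fair coins along the path preserves the noise distribution and all syndromes, but changes the logical flip. Every decoder then fails with probability $1/2$.

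A spanning muon arrives before time $N-\tau-2$ with probability $1-e^{-R(N-\tau-2)}$. Applying the argument to the first one proves Eq. (4). ∎

## Appendix C: Decoding with Known Tracks

We take $d$ large throughout, since smaller $d$ is covered by enlarging $C$. Fix

$$\kappa=1/r_0,\qquad\omega=1/(2e\Delta),\qquad\theta=(e^2/\omega)^4,\qquad p_0=1/\theta .$$

Summing over all walks from any vertex, including the empty walk, gives

$$\sum_{\rm walks}\omega^{n}e^{\kappa r_0n}\le2,\tag{C1}$$

where $n$ is the number of edges in the walk.

### 1. Errors away from the tracks

The *core* of a class-$j$ track is the set of vertices within space-time distance $\rho_j=(j+1)\rho_0$ of it, where $\rho_0=C_0\ell\ln(2A\ell)$. An edge is *cold* if no core contains both of its endpoints. For a class-$j$ track $\mu$, define

$$f_\mu(e)=Ae^{-\operatorname{dist}(e,\mu)/\ell}\,\mathbf 1\{\operatorname{dist}(e,\mu)\ge\rho_j-r_0\}.$$

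By (A), cold edges have $q_e\le p+\sum_\mu f_\mu(e)$. At most $C2^j(1+r)^3$ faults lie within distance $r$ of the track, so

$$\sum_ef_\mu(e)\le CA\ell^32^je^{-\rho_j/2\ell}\le1/\theta$$

for a large $C_0$ that depends only on the circuit.

Fix a set $\Gamma$ of $n$ edges. Write $f_\mu(\Gamma)=\sum_{e\in\Gamma}f_\mu(e)$ and $Y=\exp[\theta\sum_\mu f_\mu(\Gamma)]$. Markov's inequality, applied to $\theta$ raised to the number of cold flipped edges, gives

$$\Pr(\text{at least }n/4\text{ edges of }\Gamma\text{ are cold and flipped}\mid\text{tracks})\le\theta^{-n/4}e^nY.\tag{C2}$$

Summing Eq. (A1) over classes shows that the tracks within space-time distance $b\ge1$ of a point have measure at most $C\Phi b^3$. Hence $\int f_\mu(e)\,d\nu\le C\Phi$. Since $\theta f_\mu(\Gamma)\le1$, the Poisson exponential formula gives

$$\mathbb EY=\exp\int\left(e^{\theta f_\mu(\Gamma)}-1\right)d\nu\le e^{2\theta Cn\Phi}\le e^n\tag{C3}$$

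for small $\Phi_0$. The average of the bound (C2) is thus at most $\omega^n$. Adding one specified track multiplies $Y$ by at most $e$.

### 2. The decoder

If a nearly spanning track is present, the decoder guesses. This case contributes at most $NR'/2$ to $p_L$.

Otherwise, the decoder identifies all left terminals, all right terminals, and all vertices in each core. It adds the detector values of identified vertices and deletes loops, so every remaining edge is cold. If the two boundaries have merged, it guesses. If not, it finds a minimum-size edge set $\hat E$ with the observed syndrome.

Let $S$ be the set merged into the left boundary, and let $E$ be the set of flipped edges. Summing degrees over $S$ shows that the logical flip equals $|E\cap\partial S|$ plus the detector values in $S$, modulo two. The decoder outputs this expression with $\hat E$ in place of $E$.

If the output is wrong, $E+\hat E$ contains a simple path between the two boundaries of the contracted graph. At least half of its edges lie in $E$, since otherwise adding the path to $\hat E$ would make $\hat E$ smaller.

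Lift this path to $G$, crossing each merged vertex by a shortest sequence of overlapping cores. The result is a *chain* from a left terminal to a right terminal. It consists of $m+1$ possibly empty walks, separated by $m$ jumps $v_i\to v_i'$. Each jump lies within a core, and the $m$ tracks involved are distinct. The walks use distinct cold edges, at least half of which are flipped. If the boundaries have merged, there is a chain with no edges.

Define $J(v,v')=e\,\nu\{\mu:\ v,v'\in\text{core of }\mu\}$. The Mecke formula [26] states that the expected sum over $m$ distinct Poisson points equals the $\nu^m$-integral of the expectation with those points added. With Eqs. (C2) and (C3), it bounds the probability of a specified chain with $n$ edges by

$$\omega^n\prod_{i=1}^mJ(v_i,v_i').\tag{C4}$$

### 3. Summing the chains

Planar positions lie in $(\frac12\mathbb Z)^2$. We sum each step over its final time, at fixed planar displacement $\mathbf x$. By Eq. (C1), walks contribute at most $\bar W(\mathbf x)=2e^{-\kappa|\mathbf x|}$.

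A class-$j$ jump requires $|\mathbf x|\le C2^j$. Apply Eq. (A1) with $b=\rho_j$, and include the azimuthal factor, an arrival window of length $2\rho_j$, and at most $C\rho_j$ final vertices. The class then contributes at most $C\Phi(j+1)^42^{-j(1+\beta)}/(1+|\mathbf x|)$. Summing over classes bounds the jumps by

$$\bar J(\mathbf x)=C\Phi\,\frac{\ln^4(2+|\mathbf x|)}{(1+|\mathbf x|)^{2+\beta}}\,\mathbf 1\{|\mathbf x|\le2d\}.$$

Put $B=\sum_{\mathbf x}\bar W(\mathbf x)e^{\kappa|\mathbf x|/2}$ and $\epsilon=\sum_{\mathbf x}\bar J(\mathbf x)$. We have $\epsilon\le C\Phi$ for $\beta>0$, and $\epsilon\le C\Phi\ln^5d$ for $\beta=0$. Choose $\Phi_0$ so that $B\epsilon\le1/2$. There are at most $CNd$ starting terminals, and we distinguish two kinds of chain.

*The planar displacements of the walks have total length at least $s/2$.* These chains contribute at most

$$CNd\sum_{m\ge0}B^{m+1}\epsilon^me^{-\kappa s/4}\le CNe^{-c\sqrt d}.$$

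*Their total length is less than $s/2$.* The longest jump then has length at least $L/2m$. It cannot go from $x\le s$ to $x\ge L-s$, because core radii are $O(\ln d)$ and its track would be nearly spanning. The part of the chain before it or after it therefore covers a distance greater than $s$. Hence a second jump has length at least $s/2m$.

Choose these two jumps, the starting terminal, and one of the $d$ final positions. The other displacements then determine the longest jump. We have

$$\max_{|\mathbf x|\ge L/2m}\bar J\le C\Phi(m/d)^{2+\beta}\ln^4d,\qquad\sum_{|\mathbf x|\ge s/2m}\bar J\le C\Phi(m/s)^\beta\ln^5d .$$

These chains therefore contribute at most

$$CN\Phi^2d^{-\beta}s^{-\beta}\ln^9d\sum_{m\ge2}m^{4+2\beta}B^{m+1}\epsilon^{m-2}\le CN\Phi^2d^{-3\beta/2}\ln^9d .$$

Together with Eq. (A2), this proves Theorem 2(a).

In part (c), tracks have length at most $h/u_0$. None is nearly spanning, and $\bar J$ may be taken to have bounded range. Thus $\sum\bar J e^{\kappa|\mathbf x|/2}\le C\Phi\le1/(2B)$ for small $\Phi_0$. Every chain covers distance at least $L$, so the total is at most $CNd\,e^{-\kappa L/2}$. ∎

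## Appendix D: Decoding without Known Tracks

If unit-weight matching fails, $G$ contains a self-avoiding left-right path of $n\ge n_0=L/r_0$ edges, at least half of which are flipped. Either $n/4$ of its edges are cold and flipped, or $n/4$ of them lie inside cores. By Eqs. (C2) and (C3), the first alternative has total probability at most $CNd\sum_{n\ge n_0}(\Delta\omega)^n\le CNe^{-cd}$.

A class-$j$ core contains at most $M_j=C2^j(j+1)^2$ edges. Since $\sum_j1/[8(j+1)^2]<1/4$, the second alternative requires the path to meet at least

$$k_j=\frac{n}{8(j+1)^2M_j}$$

class-$j$ cores for some $j$. Let $b_j=K(j+1)^2M_j$, with $K$ large and the constants chosen so that $b_j$ is an integer exceeding $2^j$ and $\rho_j$.

Classes with $b_j>n_0/\ln^2d$ have $2^j\ge cd/\ln^6d$. By Eq. (A1) with $b$ of order $d$, the probability that any such track occurs is at most $CN\Phi d^{-\beta}(\ln d)^{12+6\beta}$.

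For each remaining class, cut the path into $k\le2n/b_j$ pieces of at most $b_j$ edges. Record the cube of a side-$b_j$ grid in which each piece starts. From a given terminal there are at most $C_1^k$ such records, where $C_1$ depends only on $r_0$.

A core that meets a piece belongs to a track within $Cb_j$ of the corresponding cube. By Eq. (A1), the measure of these tracks per cube is at most

$$C\Phi b_j^32^{-j(2+\beta)}\le CK^3\Phi(j+1)^{12}2^{-j(\beta-1)}.$$

Because $\beta>1$, this is at most one for all $j$ when $\Phi_0$ is small. A Poisson variable of mean at most $k$ reaches $k_j=Kn/8b_j$ with probability at most $e^{2k-k_j}$. For large $K$, the union over records has probability at most $C_1^ke^{2k-k_j}\le e^{-n/b_j}$.

Summing over terminals, classes and $n\ge n_0$ gives at most $CNd^3e^{-\ln^2d}$. This proves Theorem 2(b). ∎

## Appendix E: The Performance Gap

For a single track, $Y\le e$ and chains have at most one jump. Let $\Lambda\le L$ be the sum of the distances in $x$ from the core to the two boundaries. The walks of any chain cover at least this distance. There are at most $CNd^2$ vertices, so Eqs. (C1) and (C2) give

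$$p_L\le CN^2d^4e^{-\kappa\Lambda}\tag{E1}$$

for any track that is not nearly spanning. Here $C$ and $\kappa$ depend only on the circuit. Without a track, the same bound holds with $\Lambda=L$.

A normally incident muon has a point track, so $\Lambda\ge L-2\rho_0\ge L/2$ under the stated condition on $d$. This proves part (i) of the Corollary.

For part (ii), the muon is nearly spanning with probability $R'/R_{\rm tot}$, in which case the decoder guesses. Otherwise $\Lambda\ge s$ and Eq. (E1) applies. Equation (A2) then gives the upper bound.

For the lower bound, the muon is spanning with probability $R/R_{\rm tot}$. In that case Appendix B gives $p_L(n)\ge(1-\delta)/2$ for all $n\ge\tau+2$. Average over $n$ and subtract the exponentially small unirradiated error. ∎

## Appendix F: General Local Codes

We first recall the argument of Ref. [19]. Divide the square into strips of width $b$ parallel to $x$. The cleaning lemma states that if a set of qubits supports no nontrivial logical operator, every logical operator has a representative outside that set. Hence either the even strips together or the odd strips together support a nontrivial logical operator. No generator meets two strips of equal parity, so the restriction of this operator to each strip commutes with all generators. At least one restriction $\bar P$ is a nontrivial logical operator.

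Divide the square also into lanes parallel to $x$, of equal width between $w/2$ and $w$. The strip of $\bar P$ meets at most $m=\lceil2b/w\rceil+1$ lanes. By the integral in Eq. (2), muons that remain in a given lane from $x=0$ to $x=L$ arrive at a rate of at least $\nu_1=cL^{-2-\beta}$.

Suppose that each of these lanes receives at least $k$ such muons in one cycle. For the next two cycles, $g\ge kg_0$ at every qubit of the strip. Choose $c_1>0$ with $c_1\le g_0/2$ and $r_{qp}c_1^2+s_{qp}c_1\le g_0/2$. Equation (3) then gives $\dot x_{qp}\ge kg_0/2$ whenever $x_{qp}\le c_1\sqrt k$. So $x_{qp}\ge c_1\sqrt k$ throughout the second cycle, and its pause carries a dose $D\ge c\sqrt k$.

During that pause, both the $X$ flip and the $Y$ flip of a given qubit are replaced by fair coins with probability at least $1-2e^{-D/2}$. Take $k=\lceil C\ln^2n\rceil$. With probability at least $1/2$, every qubit of the strip then receives an independent, uniformly random Pauli operator. Multiplying these operators by $\bar P$ preserves their distribution and all syndromes, but changes the logical error. On this event the decoder fails with probability at least $1/2$.

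In each cycle, the required arrivals occur with probability at least

$$\left(e^{-\nu_1}\nu_1^k/k!\right)^m\ge e^{-Ck\ln(kL)}\ge e^{-C\ln^3n}.$$

Arrivals in different cycles are independent, and those in the first $N-3$ cycles have time to act. This proves Theorem 3. ∎
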